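# The Kähler package for the LYZ equation and other hyperbolic Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Liu, Sheng and Yau that the Chern classes of a supercritical Leung–Yau–Zaslow pair satisfy hard Lefschetz, the Hodge–Riemann relations and the Lefschetz decomposition, in every dimension and bidegree and for every supercritical phase. It is a case of a theorem on all complex Hessian-type equations whose defining polynomial has only real critical points. For hard Lefschetz, a subsolution is enough. The main new ingredients are a convexity property of the Hodge–Riemann condition in any two eigenvalues, and the positivity of rectangular Schur polynomials on Gårding cones. An example shows that the hypothesis on critical points cannot be dropped.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, and let $\alpha$ be a smooth closed real $(1,1)$-form. Let
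$$f(t)=\sum_{j=0}^n\binom nj a_jt^{n-j}$$
be a real polynomial of degree $d$, with $2\le d\le n$ and positive leading coefficient. Put
$$\Phi_m=\sum_{j=0}^m\binom mj a_j\,\alpha^{m-j}\omega^j\qquad(0\le m\le n).$$
The equation attached to $f$ is $\Phi_n=0$. We call $\alpha$ a **subsolution** if, for $n-d\le m\le n-1$, the form $\Phi_m$ restricts to a positive volume form on every complex tangent $m$-plane.

For a real form $\Omega$ of bidegree $(n-p-q,n-p-q)$ and $(p,q)$-forms $u,v$, set
$$q_\Omega(u,v)=i^{p-q}(-1)^{(p+q)(p+q-1)/2}\,u\wedge\bar v\wedge\Omega,\qquad Q_\Omega=\int_Xq_\Omega .$$

**Theorem A.** *Suppose that all roots of $f'$ are real, and let $c$ be the largest. Let $\alpha$ be a subsolution and let $n-d\le m\le n-1$.*

*(i) Let $\eta_0,\dots,\eta_j$ be Kähler forms, $j\ge0$. Put $\Omega=\Phi_m\eta_1\cdots\eta_j$ and let $p+q=n-m-j$. Then*
$$[\Omega]\colon H^{p,q}(X)\to H^{n-q,n-p}(X)$$
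*is an isomorphism, and $Q_\Omega$ is positive definite on the kernel of $[\Omega\eta_0]$ in $H^{p,q}(X)$.*

*(ii) Let $p+q=n-m$. If $p=q$, assume also that $\Phi_n>f(c)\,\omega^n$. Then $Q_{\Phi_m}$ is positive definite on*
$$P^{p,q}=\ker\big([\Phi_{m+1}]\colon H^{p,q}(X)\to H^{n-q+1,n-p+1}(X)\big).$$
*The map $L=[\Phi_m]^{-1}[\Phi_{m+1}]\colon H^{p-1,q-1}(X)\to H^{p,q}(X)$ is injective, and there is a $Q_{\Phi_m}$-orthogonal decomposition*
$$H^{p,q}(X)=P^{p,q}\oplus L\,H^{p-1,q-1}(X).$$

### The conjecture of Liu, Sheng and Yau

Write the eigenvalues of $\alpha$ with respect to $\omega$ as $\lambda_i=\cot\phi_i$, with $0<\phi_i<\pi$. The supercritical LYZ (deformed Hermitian–Yang–Mills) equation is $\sum\phi_i=\theta\in(0,\pi)$. It corresponds to
$$\Phi_m=\operatorname{Re}(\alpha+i\omega)^m-\cot\theta\,\operatorname{Im}(\alpha+i\omega)^m .$$
Liu, Sheng and Yau attach to a solution a collection $\mathcal R$ of root classes. Its Chern classes are $c_m(\mathcal R)=\binom{n-1}m[\Phi_m]$ [LSY, Proposition 1.9].

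**Corollary B** (Conjecture 3.6 of [LSY]). *For every supercritical LYZ pair on a compact Kähler $n$-fold, $n\geq 2$, and all $1\le p+q\le n$:*

1. *$c_{n-p-q}(\mathcal R)\colon H^{p,q}\to H^{n-q,n-p}$ is an isomorphism;*
2. *its Hodge–Riemann form is positive definite on $P^{p,q}=\ker c_{n-p-q+1}(\mathcal R)$;*
3. *$H^{p,q}=\bigoplus_r\mathsf L^rP^{p-r,q-r}$, where $P^{0,0}=H^{0,0}$ and $\mathsf L=c_m(\mathcal R)^{-1}c_{m+1}(\mathcal R)$ in the appropriate degree $m$.*

Theorem A also applies to:

- the critical LYZ equation, $f=\operatorname{Im}(t+i)^n$ with $n\ge3$;
- the J-equation, $f=\gamma t^n-t^{n-1}$ with $\gamma>0$;
- the Hessian quotient equations $f=t^d-\gamma t^{d-1}$ and $f=t^d-\gamma t^{d-2}$ with $\gamma>0$.

The proof rests on an inequality for symmetric functions. Let $e_j$ be the elementary symmetric polynomials. Let $\Gamma_\ell$ be the set of finite real lists $\rho$ with $e_1(\rho),\dots,e_\ell(\rho)>0$. Such lists may have many negative entries.

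**Theorem C.** *If $\rho\in\Gamma_\ell$, then $s_{(p^q)}(\rho)>0$ for every rectangle with $p+q-1\le\ell$.*

The degree $pq$ of this Schur polynomial can be about $\ell^2/4$.

### Previous results

For products of Kähler forms, the Kähler package is due to Timorin [T] in the linear case, and to Dinh–Nguyên [DN1] and Cattani [Ca] on manifolds.

For LYZ pairs, [LSY] proves Corollary B when $\min(p,q)\le1$, and in full when $n\le4$. It also announces the case of sufficiently small phase. The step to $\min(p,q)\ge2$ is not formal. There are natural positive forms for which the package holds when $\min(p,q)\le1$ and fails in bidegree $(2,2)$ [RT, Ch].

The strongest results we know for $(1,1)$-forms that are not positive are those of E. Li [Li], who confirmed a prediction of Xiao [X].

- Li treats the homogeneous case $f=t^d$, including subsolutions and, in suitable bidegrees, still weaker conditions. We claim nothing new for $f=t^d$.
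- Li also proves the package for "sequentially positive" products, in which each factor lies in the hyperbolicity cone defined by the preceding ones.

The linear factors of the LYZ forms need not be sequentially positive in any order. Take $n=4$, $\theta=\pi/2$ and $(\phi_i)$ close to $(\pi/2,0,0,0)$. Then $\Phi_2=(\alpha+\omega)(\alpha-\omega)$, the form $\alpha-\omega$ is indefinite, and $(\alpha+\omega)(\alpha-\omega)^3<0$.

What is new here is Theorem A for inhomogeneous $f$ in all bidegrees, Corollary B, Theorem C, and the counterexample in Section 6.

### Method

As in [Ch, Li], the pointwise problem splits into problems on Boolean algebras. We show that the Hodge–Riemann condition there is convex in the sum and product of any two eigenvalues (Lemma 4.1). An averaging argument, in the spirit of the phase averaging in [LSY], then reduces to forms with two distinct eigenvalues. For these the Lefschetz determinants are rectangular Schur polynomials.

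Li also reduces to such determinants for $f=t^d$, and handles them by Jacobi integrals and Gaussian quadrature. For general $f$ we use Theorem C instead. For the relation between Toeplitz minors and Hodge–Riemann relations in two variables, see [MMS].

## 2. Schur polynomials on Gårding cones

In this section $p,q$ are sides of a rectangle, not a bidegree. For a finite real list $\rho$ put
$$D_{p,q}(\rho)=\det\big(e_{q+j-i}(\rho)\big)_{0\le i,j<p}=s_{(p^q)}(\rho),\qquad D_{0,q}=D_{p,0}=1 .$$
For $p,q\ge1$ put
$$\kappa_{p,q}=\frac{D_{p,q-1}\,D_{p-1,q}}{D_{p,q}\,D_{p-1,q-1}},\qquad b_q=\kappa_{1,q}=\frac{e_{q-1}}{e_q}.$$
We prove Theorem C together with an inequality that makes the induction work.

**Theorem 2.1.** *If $p,q\ge1$, $\ell=p+q-1$ and $\rho\in\Gamma_\ell$, then*
$$D_{p,q}(\rho)>0\qquad\text{and}\qquad \kappa_{p,q}(\rho)\le b_\ell(\rho).$$

For $p=2$ and positive $\rho$, the second assertion is a cubic inequality of Hillion and Johnson [HJ].

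We use the following standard facts. Deleting an entry maps $\Gamma_\ell$ into $\Gamma_{\ell-1}$. Consequently, deleting a nonpositive entry preserves $\Gamma_\ell$. Appending a positive entry also preserves $\Gamma_\ell$. By Newton's inequalities, $b_1\le\dots\le b_\ell$ on $\Gamma_\ell$.

### Two identities

Fix a list $\rho'$. Write $D'$, $D(x)$ and $D(x,y)$ for values at $\rho'$, $(\rho',x)$ and $(\rho',x,y)$. The following are two-variable forms of the Frobenius identities of Padé approximation.

**Lemma 2.2.** *For $p,q\ge1$,*
$$D_{p,q}(x)D_{p-1,q-1}(y)-D_{p,q}(y)D_{p-1,q-1}(x)=(x-y)\,D'_{p,q-1}D_{p-1,q}(x,y),\tag{1}$$
$$D_{p,q}(x,y)D'_{p,q-1}-D_{p,q}(x)D_{p,q-1}(y)=y\,D'_{p+1,q-1}D_{p-1,q}(x,y).\tag{2}$$

*Proof.* Write $e'_j=e_j(\rho')$. Appending $x$ replaces $e'_j$ by $e'_j+xe'_{j-1}$.

For (1), consider the column vectors in $\mathbb R^{p+1}$
$$v_r=(e'_r,e'_{r-1},\dots,e'_{r-p}),\qquad \xi_x=((-x)^p,\dots,-x,1),\qquad \delta=(1,0,\dots,0).$$
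Put $[u,w]=\det(v_q,\dots,v_{q+p-2},u,w)$. Adding $x$ times each row to the preceding row turns $\xi_x$ into $(0,\dots,0,1)$. This gives
$$[v_{q+p-1},\xi_x]=D_{p,q}(x),\qquad[\xi_x,\xi_y]=(y-x)D_{p-1,q}(x,y),$$
$$[\delta,\xi_x]=(-1)^{p-1}D_{p-1,q-1}(x),\qquad[\delta,v_{q+p-1}]=(-1)^{p-1}D'_{p,q-1}.$$
Identity (1) is the three-term Plücker relation for $\delta,v_{q+p-1},\xi_x,\xi_y$.

For (2), take the matrix $(e'_{q-1+j-i})_{0\le i,j\le p}$. Replace its rows $R_i$ by $R_0+xR_1,\dots,R_{p-1}+xR_p,R_p$. Then replace its columns $C_j$ by $C_1+yC_0,\dots,C_p+yC_{p-1},C_p$. The new determinant is $y^pD'_{p+1,q-1}$, and the central minor is $D_{p-1,q}(x,y)$. The top left, top right, bottom left and bottom right $p\times p$ minors are
$$D_{p,q}(x,y),\qquad y^{p-1}D_{p,q}(x),\qquad D_{p,q-1}(y),\qquad y^{p-1}D'_{p,q-1}.$$
The Desnanot–Jacobi identity gives (2). ∎

Put $u_{p,q}=D_{p,q}(x)/D'_{p,q}$. Setting one variable to zero in (1) and (2) gives, whenever the denominators are nonzero,
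$$u_{p,q}=u_{p-1,q-1}+x\,\kappa_{p,q}(\rho')\,u_{p-1,q},\tag{3}$$
$$u_{p,q}=u_{p,q-1}+x\,\varepsilon_{p,q}\,u_{p-1,q},\qquad \varepsilon_{p,q}=\frac{D'_{p+1,q-1}D'_{p-1,q}}{D'_{p,q}D'_{p,q-1}}.\tag{4}$$

### Proof of Theorem 2.1

The case $p=1$ is trivial, so let $p\ge2$. We use induction on $\ell$ and, for fixed $\ell$, on the length of $\rho$. Put
$$z=D_{p,q}/D_{p-1,q-1}.$$
This function is homogeneous of degree $\ell$. We will apply Euler's identity to $z/e_\ell$.

**Step 1. If $\rho=(\rho',x)\in\Gamma_\ell$ and $x\le0$, then $D_{p,q}(\rho)>0$ and $x\,\partial_x\log(z/e_\ell)\ge0$.**

Here $\rho'\in\Gamma_\ell$, so the theorem holds for $\rho'$. This settles the case $x=0$. Rescale so that $b_\ell(\rho')=1$ and put $x=-\tau$. Then $e_\ell(\rho)=(1-\tau)e_\ell(\rho')$, so $\tau<1$. We let $\tau$ vary in $(0,1)$.

For $1\le j\le p$ put $\kappa_j=\kappa_{j,q}(\rho')$ and $\varepsilon_j=\varepsilon_{j,q}$. By induction and Newton's inequalities, $0<\kappa_j\le1$ and $\varepsilon_j>0$. Put $w_j=u_{j,q-1}/u_{j,q}$, so that $w_0=1$. Equations (3) and (4) read
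$$\frac{u_{j,q}}{u_{j-1,q}}=w_{j-1}-\tau\kappa_j,\qquad w_j=1+\frac{\tau\varepsilon_j}{w_{j-1}-\tau\kappa_j}.$$
By induction on $j$ we get $u_{j,q}>0$ and $w_j\ge1$. In particular $D_{p,q}(\rho)>0$.

Now put $s=\tau/(1-\tau)$, $g=s(1+s)$ and $V_j=(w_j-1)/(1-\tau)$. Then $V_0=0$ and
$$\frac{V_j}{g}=\frac{\varepsilon_j}{V_{j-1}+1+s(1-\kappa_j)},\qquad V_j=\frac{\varepsilon_j}{V_{j-1}/g+1/g+(1-\kappa_j)/(1+s)}.$$
By induction on $j$, the first formula shows that $V_j/g$ is nonincreasing in $s$, and the second shows that $V_j$ is nondecreasing in $s$. Finally,
$$\frac{(z/e_\ell)(\rho)}{(z/e_\ell)(\rho')}=\frac{1-\tau\kappa_p/w_{p-1}}{1-\tau}=1+s(1-\kappa_p)+\kappa_p\frac{sV_{p-1}}{1+s+V_{p-1}} .$$
The right side is nondecreasing in $s$, hence in $\tau$. Since $x\partial_x=\tau\partial_\tau$, Step 1 follows.

If all entries of $\rho\in\Gamma_\ell$ are positive, there are at least $\ell\ge q$ of them, so $s_{(p^q)}(\rho)>0$. Together with Step 1, this proves $D_{p,q}(\rho)>0$ in all cases.

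**Step 2. If $\rho=(\rho',x)\in\Gamma_\ell$ and $x>0$, then**
$$\partial_x\log z\ \ge\ \frac{\kappa_{p,q}(\rho)}{b_\ell(\rho)}\,\partial_x\log e_\ell,\qquad\text{and}\qquad \partial_x\log e_\ell>0.\tag{5}$$

The lists $\rho'$, $\rho$ and $(\rho',x,x)$ lie in $\Gamma_{\ell-1}$. The induction on $\ell$ therefore applies to all three.

Letting $y\to x$ in (1) gives
$$\partial_x\log z=\frac{D'_{p,q-1}\,D_{p-1,q}(x,x)}{D_{p,q}(x)\,D_{p-1,q-1}(x)}.$$
Apply (2) with $p-1$ in place of $p$ and with $y=x$. Its right side is positive, so
$$D_{p-1,q}(x,x)\,D'_{p-1,q-1}\ge D_{p-1,q}(x)\,D_{p-1,q-1}(x).$$
Hence
$$\partial_x\log z\ge\kappa_{p,q}(\rho)\,\frac{u_{p-1,q-1}}{u_{p,q-1}}.\tag{6}$$

We claim that
$$u_{p,q-1}\le u_{p-1,q-1}\big(1+x\,b_{\ell-1}(\rho')\big)=u_{p-1,q-1}\frac{e_{\ell-1}(\rho)}{e_{\ell-1}(\rho')}.\tag{7}$$
For $q=1$ both $u$'s equal $1$. For $q\ge2$, equation (3) gives
$$u_{p,q-1}=u_{p-1,q-2}+x\,\kappa_{p,q-1}(\rho')\,u_{p-1,q-1}.$$
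Here $u_{p-1,q-2}\le u_{p-1,q-1}$ by (4), and $\kappa_{p,q-1}(\rho')\le b_{\ell-1}(\rho')$ by induction. This proves (7).

Since $\partial_x\log e_\ell=e_{\ell-1}(\rho')/e_\ell(\rho)>0$, inequalities (6) and (7) give (5).

**Step 3.** Suppose that $\kappa_{p,q}(\rho)>b_\ell(\rho)$. By Steps 1 and 2, $\rho_i\partial_i\log(z/e_\ell)\ge0$ for every $i$, strictly when $\rho_i>0$. Some entry is positive because $e_1(\rho)>0$. But $z/e_\ell$ is homogeneous of degree zero, so these terms sum to zero. This contradiction proves Theorem 2.1 and Theorem C. ∎

## 3. The admissible region

From now until Section 6, $f$ is as in Theorem A, and $m_0=n-d$. Subtracting $f(c)$ from $f$ changes only $\Phi_n$, by a multiple of $\omega^n$. This does not affect Theorem A, so we assume $f(c)=0$.

For $0\le r\le n$ put
$$G_r(\lambda_1,\dots,\lambda_r)=\sum_ja_je_{r-j}(\lambda),\qquad f_r(t)=G_r(t,\dots,t).$$
The derivative of $G_r$ in one variable is $G_{r-1}$ of the others. So $f_n=f$ and $f_r'=rf_{r-1}$. We have $G_r=0$ for $r<m_0$, and $G_{m_0}=a_{m_0}>0$.

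For $m_0<r\le n-1$, the polynomial $f_r$ is nonconstant and real-rooted, with positive leading coefficient. Let $c_r$ be its largest root. Then
$$f_{r+1}(c_r)\le0\qquad(m_0<r\le n-1).\tag{8}$$
This follows from interlacing when $r<n-1$, and from our normalization when $r=n-1$.

At a point of $X$ write $\omega=\sum x_j$ and $\alpha=\sum\lambda_jx_j$, where $x_j=i\,dz_j\wedge d\bar z_j$. Let $\lambda_H$ be the sublist indexed by $H$, and let $x_H=\prod_{j\in H}x_j$. Then
$$\Phi_m=m!\sum_{|H|=m}G_m(\lambda_H)\,x_H .\tag{9}$$

For $m_0\le r\le n$ define the open set
$$U_r=\{\lambda\in\mathbb R^r:\ G_{|H|}(\lambda_H)>0\text{ whenever }|H|\ge m_0\}.$$
Thus $\alpha$ is a subsolution exactly when every $n-1$ of its eigenvalues form a point of $U_{n-1}$. The extra hypothesis in Theorem A(ii) then says that $\lambda\in U_n$.

By Taylor's formula, $U_r$ is preserved when entries are increased. For $r>m_0$, the part of $U_r$ on which all entries are at most a given $T$ is bounded, because $G_{m_0+1}=a_{m_0}e_1+a_{m_0+1}$.

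**Lemma 3.1.** *Let $m_0<r\le n$.*

*(a) $\overline{U_r}\cap\{G_r>0\}=U_r$.*

*(b) Let $(y_1,y_2,\nu)\in U_r$ and $y_1<y_2<T$. There are $t\le(y_1+y_2)/2$ and $y'<T$ such that $(t,t,\nu)$ and $(y',T,\nu)$ lie in $U_r$ and have the same value of $G_r$ as $(y_1,y_2,\nu)$. Moreover, $(y_1+y_2,\,y_1y_2)$ is a convex combination of $(2t,t^2)$ and $(y'+T,\,y'T)$.*

Part (a) belongs to the theory of Lin [Lin] and Fang–Ma [FM]. We include a proof.

*Proof.* We prove (a) and (b) by induction on $r$, together with the following statement for $r\le n-1$.

*(c) If $\lambda\in\overline{U_r}$ and $G_r(\lambda)=0$, then $G_{r+1}(\lambda,z)\le0$ for all $z$.*

*Proof of (a).* If $\lambda\in\overline{U_r}\setminus U_r$, then $G$ vanishes on some sublist of length greater than $m_0$. Add the remaining entries one at a time. At each step the new value is nonnegative by continuity, and nonpositive by (c) for a smaller index. Hence $G_r(\lambda)=0$.

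*Proof of (b).* With $\sigma=y_1+y_2$ and $\varpi=y_1y_2$, write
$$G_r(y_1,y_2,\nu)=A+B\sigma+C\varpi,\qquad C=G_{r-2}(\nu).$$

If $r=m_0+1$, then $C=0$ and $B>0$, and the level curve through $(y_1,y_2)$ is the line $\sigma=\text{const}$.

Otherwise $C>0$. With $s=-B/C$ we have
$$G_{r-1}(y,\nu)=C(y-s),\qquad G_r=G_r(s,s,\nu)+C(y_1-s)(y_2-s).$$
So $y_1,y_2>s$, and we take the branch of the level hyperbola through $(y_1,y_2)$.

In both cases the curve is connected, so it lies in $U_r$ by (a). It contains a point $(t,t)$, and $2t\le y_1+y_2$ by the arithmetic–geometric mean inequality. As the larger coordinate increases from $t$ to $\infty$, the point $(\sigma,\varpi)$ moves monotonically along a straight line. This proves (b).

*Proof of (c).* Replacing $(y_1,y_2)$ by $(t,t)$ changes $(\sigma,\varpi)$ by a positive multiple of $(-C,B)$. We also have
$$G_{r+1}(y_1,y_2,\nu,z)=\text{const}+A\sigma+B\varpi+z\,G_r(y_1,y_2,\nu).$$
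So $G_{r+1}$ changes by a positive multiple of $B^2-AC$.

This number is nonnegative. That is clear if $C=0$. If $C>0$, then $(s,\nu)\in\overline{U_{r-1}}$ by (a) for $r-1$. Hence $B^2-AC=-C\,G_r(s,s,\nu)\ge0$ by (c) for $r-1$.

Now let $\lambda\in U_r$. Consider the points $\mu\in U_r$ with $G_r(\mu)=G_r(\lambda)$ and all entries at most $\max\lambda$. They form a compact set by (a). Among the maximizers of $G_{r+1}(\mu,z)$ on this set, choose one that minimizes $\sum\exp\mu_i$. Replacing two unequal entries by $(t,t)$ lowers this sum and does not lower $G_{r+1}$. So all entries of the chosen point equal one number $t>c_r$. Therefore
$$G_{r+1}(\lambda,z)\le f_{r+1}(t)+(z-t)f_r(t),\qquad f_r(t)=G_r(\lambda).$$
If $G_r(\lambda)\to0$, then $t\to c_r$. Now (8) gives (c). ∎

## 4. The Boolean algebra

Let $\mathcal A=\mathbb R[x_1,\dots,x_N]/(x_1^2,\dots,x_N^2)$, graded by degree. Let $\int$ be the coefficient of $x_1\cdots x_N$.

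A list $\lambda\in(\mathbb R\cup\{\infty\})^N$ defines elements $\alpha,\omega\in\mathcal A_1$. A finite entry $\lambda_i$ contributes $\lambda_ix_i$ to $\alpha$ and $x_i$ to $\omega$. An entry $\infty$ contributes $x_i$ to $\alpha$ and nothing to $\omega$. We write $t^{[j]}$ for $j$ entries equal to $t$.

Let $P$ be a real binary form of degree $m$, and let $N=m+2k$. Consider the quadratic form
$$Q(u)=\int P(\alpha,\omega)\,u^2\qquad(u\in\mathcal A_k).$$
By signature we mean the number of positive eigenvalues minus the number of negative ones. If $P(\alpha,\omega)=(\sum x_i)^m$, the classical Hodge–Riemann relations on $(\mathbb P^1)^N$ show that $Q$ is nondegenerate, with signature
$$\operatorname{sg}(N,k)=\sum_{j\le k}(-1)^j\Big[\tbinom Nj-\tbinom N{j-1}\Big].$$
For $k\ge1$,
$$(-1)^k\operatorname{sg}(N,k)=\tbinom{N-1}k-\tbinom{N-1}{k-1}=\tbinom{N-2}k-\tbinom{N-2}{k-2}.\tag{10}$$

Call $\lambda$ **good for $P$** if $Q$ is nondegenerate with signature $\operatorname{sg}(N,k)$. This is an open condition on the finite entries.

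We will use an elementary fact twice.

$(\ast)$ Let $S$ be a quadratic form on $E$, let $\beta$ be a bilinear form on $E\times F$, and let $W\subset E$ be the left kernel of $\beta$. The form $S(v)+2\beta(v,w)$ on $E\oplus F$ is nondegenerate if and only if $\beta$ has no right kernel and $S|_W$ is nondegenerate. Its signature is then that of $S|_W$.

### Convexity in two eigenvalues

The form $Q$ is indefinite, so goodness is not visibly a convex condition. The next lemma removes hyperbolic summands until a definite form is left.

**Lemma 4.1.** *Let $k\ge1$, and let $\nu$ be a list of length $N-2$ that is good for $P$. There are quadratic forms $R_0,R_1,R_2$ on a vector space $W$, depending only on $P$ and $\nu$, with the following property. Put*
$$R_{y_1,y_2}=R_0+(y_1+y_2)R_1+y_1y_2R_2,\qquad R_{y_1,\infty}=R_1+y_1R_2 .$$
*Then the form $Q$ of $(y_1,y_2,\nu)$ is nondegenerate if and only if $R_{y_1,y_2}$ is. The list is good if and only if $(-1)^kR_{y_1,y_2}$ is positive definite.*

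*In particular, for finite $y_1,y_2$, goodness is a convex condition on $(y_1+y_2,\,y_1y_2)$.*

*Proof.* Let $\mathcal A'$ be the algebra in $x_3,\dots,x_N$. Below, binary forms are evaluated on the elements $\alpha,\omega\in\mathcal A'$ defined by $\nu$, and integrals are taken in $\mathcal A'$. Put $\nabla_y=y\,\partial_\alpha+\partial_\omega$ and $\nabla_\infty=\partial_\alpha$.

For $u=v+x_1v_1+x_2v_2+x_1x_2w$, expansion gives
$$Q(u)=\int\Big(v^2\,\nabla_{y_1}\nabla_{y_2}P+2vv_1\nabla_{y_2}P+2vv_2\nabla_{y_1}P+2Pv_1v_2+2Pvw\Big).$$
By hypothesis, $P\colon\mathcal A'_{k-1}\to\mathcal A'_{k-1+m}$ is bijective. Define $J_yv\in\mathcal A'_{k-1}$ by $P\,J_yv=v\,\nabla_yP$. Then
$$Q(u)=S(v)+2\int Pvw+2\int P\,(v_1+J_{y_1}v)(v_2+J_{y_2}v),$$
where
$$S(v)=\int\Big(v^2\,\nabla_{y_1}\nabla_{y_2}P-2P\,(J_{y_1}v)(J_{y_2}v)\Big).$$
After a change of variables, the last term of $Q$ is a nondegenerate summand of signature zero.

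The map $P\colon\mathcal A'_k\to\mathcal A'_{k+m}$ is surjective, because $\mathcal A'_{k+m}=\mathcal A'_1\mathcal A'_{k-1+m}$. Its kernel $W$ has dimension $\binom{N-2}k-\binom{N-2}{k-2}$. By duality, $P$ is injective on $\mathcal A'_{k-2}$.

By $(\ast)$, $Q$ is nondegenerate exactly when $R_{y_1,y_2}:=S|_W$ is, and the two then have the same signature. By (10), $\operatorname{sg}(N,k)=(-1)^k\dim W$. So goodness means that $(-1)^kS|_W$ is positive definite.

Finally, $S$ is symmetric and bilinear in $\nabla_{y_1},\nabla_{y_2}$, and $W$ does not depend on them. This gives the stated form of $R$. ∎

### Two distinct eigenvalues

We now regard $\Phi_m$ as a binary form in $(\alpha,\omega)$. For $m_0\le m\le n-1$ it is the homogenization of $f_m$, so it splits into real linear factors.

**Lemma 4.2.** *Let $m_0\le m\le\min(r,n-1)$, $\ell\le r\le n$, $t\le T$ and $(t^{[\ell]},T^{[r-\ell]})\in U_r$. Then every list $(t^{[\ell]},T^{[\ell']})$ of length $m+2k$ is good for $\Phi_m$.*

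*Proof.* Let $h$ be the sum of the first $\ell$ variables and $y$ the sum of the others. As a binary form in $h,y$,
$$\Phi_m(th+Ty,\,h+y)=\sum_i\binom mi G_m(t^{[i]},T^{[m-i]})\,h^iy^{m-i}.$$
For $i\le\min(\ell,m)$ the coefficient is positive, because $(t^{[i]},T^{[r-i]})\in U_r$. The form splits into real linear factors. Hence it equals
$$f_m(T)\prod_{j=1}^m(y+\rho_jh),\qquad f_m(T)>0,\qquad \rho\in\Gamma_{\min(\ell,m)}.$$

Apply the classical Lefschetz decomposition to each of the two groups of variables. It writes $\mathcal A$ as a direct sum of shifted modules $\mathbb R[h,y]/(h^{a+1},y^{b+1})$ with $a\le\ell$. The map $\Phi_m\colon\mathcal A_k\to\mathcal A_{k+m}$ becomes a direct sum of maps from degree $k'$ to degree $k'+m$ of such modules, where $a+b=m+2k'$ and $k'\ge0$.

In the source, the exponent of $h$ runs from $i_0=\max(0,k'-b)$ to $i_1=\min(a,k')$. In the target it runs from $a-i_1$ to $a-i_0$. The determinant is therefore a positive multiple of $D_{p,q}(\rho)$, where
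$$p=i_1-i_0+1,\qquad q=a-i_1-i_0=\max(0,a-k')-\max(0,a-k'-m).$$
Thus $0\le q\le m$ and $p+q-1=a-2i_0\le\ell$.

If $\ell\le m$, then $D_{p,q}(\rho)>0$ by Theorem C. If $\ell>m$, all $m$ entries of $\rho$ are positive, and $D_{p,q}(\rho)>0$ because $q\le m$. So $Q$ is nondegenerate.

The same argument applies while $t$ increases to $T$. At $t=T$ we have $\Phi_m=f_m(T)(h+y)^m$. Hence the signature is $\operatorname{sg}(N,k)$. ∎

### Arbitrary eigenvalues

**Proposition 4.3.** *Let $m_0<r\le n$, $m_0\le m\le\min(r,n-1)$ and $T\in\mathbb R$. Let $\mathcal C$ consist of all permutations of lists $(\mu,T^{[j]})$ such that*
$$j\ge0,\qquad \mu\in(-\infty,T]^\ell,\qquad \ell\le r,\qquad(\mu,T^{[r-\ell]})\in U_r .$$
*Then every list in $\mathcal C$ of length $m+2k$ is good for $\Phi_m$.*

*Proof.* The class $\mathcal C$ is closed under deleting entries, because raising an entry to $T$ preserves $U_r$. We use induction on $k$. For $k=0$, the form $Q$ is the positive number $m!\,G_m$.

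Let $k\ge1$ and suppose that some list $(\mu,T^{[j]})$ is not good. Choose one with $\ell$ minimal, and put $\delta=G_r(\mu,T^{[r-\ell]})$. By Lemma 3.1(a), the set
$$K=\{\mu\in(-\infty,T]^\ell:\ (\mu,T^{[r-\ell]})\in U_r,\ G_r(\mu,T^{[r-\ell]})=\delta\}$$
is compact. The points of $K$ for which $(\mu,T^{[j]})$ is not good form a nonempty closed subset. Choose $\mu$ in this subset to minimize $\sum\exp\mu_i$.

By minimality of $\ell$, all entries of $\mu$ are less than $T$. By Lemma 4.2 they are not all equal, say $\mu_1<\mu_2$. Apply Lemma 3.1(b) to these two entries.

- Replacing $(\mu_1,\mu_2)$ by $(t,t)$ stays in $K$ and lowers $\sum\exp\mu_i$. The resulting list is good.
- Replacing $(\mu_1,\mu_2)$ by $(y',T)$ lowers $\ell$. The resulting list is good.
- Deleting $\mu_1,\mu_2$ gives a good list, by induction on $k$.

By Lemma 4.1 and the convex combination in Lemma 3.1(b), the list $(\mu,T^{[j]})$ is good. This is a contradiction. ∎

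**Proposition 4.4.** *Let $m_0\le m\le n-1$, $N=m+2k\le n$ and $\lambda\in\mathbb R^N$.*

*(a) Suppose that $G_{|H|}(\lambda_H)>0$ whenever $m_0\le|H|\le n-1$. Then $\Phi_m\colon\mathcal A_k\to\mathcal A_{k+m}$ is bijective.*

*(b) Suppose that $\lambda\in U_N$. Then $\Phi_{m+1}\colon\mathcal A_k\to\mathcal A_{k+m+1}$ is surjective, and $(-1)^k\int\Phi_mv^2$ is positive definite on its kernel.*

*Proof.* For $k=0$, both parts follow from $G_m(\lambda)>0$. Let $k\ge1$, so that $m+1\le N-1\le n-1$.

For (a), apply Proposition 4.3 with $r=N-1$ and $T=\max\lambda$.

For (b), add a variable $x_0$ with entry $\infty$. This replaces $\Phi_{m+1}$ by $\Phi_{m+1}+(m+1)x_0\Phi_m$. The form of $(\lambda,\infty)$ for $\Phi_{m+1}$ is
$$Q(v+x_0w)=(m+1)\int\Phi_mv^2+2\int\Phi_{m+1}vw .$$
By $(\ast)$ and (10), assertion (b) is equivalent to the statement that $(\lambda,\infty)$ is good for $\Phi_{m+1}$.

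Fix an index $i$. Two applications of Proposition 4.3 give the following.

- With $r=N-1$: the list obtained by deleting $\lambda_i$ is good for $\Phi_{m+1}$. So Lemma 4.1 applies to it.
- With $r=N$: the list $(\lambda,T)$ is good for $\Phi_{m+1}$ whenever $T\ge\max\lambda$.

Hence, for every $\lambda\in U_N$,
$$(-1)^kR_{\lambda_i,\infty}=\lim_{T\to\infty}(-1)^kR_{\lambda_i,T}/T\ \ge0 .$$
It remains to show that the form of $(\lambda,\infty)$ is nondegenerate.

Suppose it is degenerate at a point of an open box contained in $U_N$. Then $R_{\lambda_i,\infty}(v)=0$ for some $v\ne0$. As a function of $\lambda_i$, this value is affine and does not change sign in the box. So it vanishes identically, and the semidefinite form $R_{\lambda_i,\infty}$ stays degenerate as $\lambda_i$ varies in the box.

This holds for every $i$, so the form of $(\lambda,\infty)$ is degenerate on the whole box. Its determinant is a polynomial in $\lambda$, and hence vanishes identically. But at $\lambda=(t,\dots,t)$ with $t$ large, $\Phi_m$ and $\Phi_{m+1}$ are positive multiples of $\omega^m$ and $\omega^{m+1}$, and (b) is classical. This is a contradiction. ∎

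## 5. Proof of Theorem A and Corollary B

### The pointwise statements

Let $V$ be a complex vector space of dimension $n'\le n$, with constant forms $\omega>0$ and $\alpha$. Call the pair *admissible* if its eigenvalues satisfy $G_{|H|}(\lambda_H)>0$ for $m_0\le|H|\le n-1$. Admissibility is preserved when eigenvalues increase. By Cauchy interlacing, it is therefore preserved under restriction to hyperplanes.

Let $m_0\le m\le n-1$ and $p+q=n'-m$. In diagonalizing coordinates,
$$\Lambda^{p,q}=\bigoplus_{k,I,J}dz^I\wedge d\bar z^J\wedge\big(\mathcal A_k^{I,J}\otimes\mathbb C\big).\tag{11}$$
Here $I,J$ are disjoint, $|I|=p-k$ and $|J|=q-k$. The algebra $\mathcal A^{I,J}$ is generated by the $N=m+2k$ forms $x_j$ with $j\notin I\cup J$.

Multiplication by $\Phi_m$ or $\Phi_{m+1}$ preserves the labels $(I,J)$. Distinct summands are $q_{\Phi_m}$-orthogonal. For $u=dz^I\wedge d\bar z^J\wedge v$,
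$$q_{\Phi_m}(u,u)=\Big((-1)^k\int\Phi_m\,v\bar v\Big)\,x_1\cdots x_{n'},\tag{12}$$
where the integral is taken in $\mathcal A^{I,J}$.

**Proposition 5.1.** *Under the hypotheses of Theorem A(ii), at every point of $X$ the map $\Phi_{m+1}\colon\Lambda^{p,q}\to\Lambda^{n-q+1,n-p+1}$ is surjective, and $q_{\Phi_m}$ is positive definite on its kernel.*

*Proof.* If a summand of (11) has $N\le n-1$, its eigenvalues lie in $U_N$ because $\alpha$ is a subsolution. A summand with $N=n$ occurs only if $p=q$, and then $\lambda\in U_n$ by hypothesis. Apply Proposition 4.4(b) and (12). ∎

**Proposition 5.2.** *Let $(\alpha,\omega)$ be admissible on $V$, and let $\eta_0,\dots,\eta_j$ be positive $(1,1)$-forms. Put $\Omega=\Phi_m\eta_1\cdots\eta_j$ and let $p+q=n'-m-j$. Then:*

*(HL) $\Omega\colon\Lambda^{p,q}\to\Lambda^{n'-q,n'-p}$ is bijective.*

*(HR) $\Omega\eta_0\colon\Lambda^{p,q}\to\Lambda^{n'-q+1,n'-p+1}$ is surjective, and $q_\Omega$ is positive definite on its kernel.*

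*Proof.* For $j=0$, (HL) follows from (11) and Proposition 4.4(a). The rest is Timorin's induction [T] on $n'$.

*(HL) for $j\ge1$.* Write $\Omega=\Omega'\eta_j$ and $\eta_j=\sum_li\,\xi_l\wedge\bar\xi_l$, where $(\xi_l)$ is a basis of $V^*$. Suppose that $\Omega u=0$. On each hyperplane $\ker\xi_l$, the restriction of $u$ is killed by $\Omega'\eta_j$.

The form $q_\Omega(u,u)=0$ is a positive combination of the values of $q_{\Omega'}$ on these restrictions. By (HR) in dimension $n'-1$, all the restrictions vanish. Since $p+q<n'$, every monomial of $u$ in the basis $(\xi_l)$ omits some index. Hence $u=0$.

*(HR).* By (HL), the map $\Omega\eta_0^2$ is bijective on $\Lambda^{p-1,q-1}$. So $\Omega\eta_0$ is surjective, and
$$\Lambda^{p,q}=\ker(\Omega\eta_0)\oplus\eta_0\Lambda^{p-1,q-1}.$$
This decomposition is $q_\Omega$-orthogonal, so $q_\Omega$ is nondegenerate on the kernel.

Now raise all eigenvalues of $\alpha$ to a common large value, and deform each $\eta_l$ linearly to $\omega$. The kernels have constant dimension, and $q_\Omega$ stays nondegenerate on them. At the end it is positive definite by the classical relations. ∎

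### Passing to cohomology

We use the $L^2$ method of Dinh and Nguyên [DN1, DN2] in the following form.

**Theorem** [LSY, Proposition 3.3]. *Let $X$ be a compact Kähler $n$-fold and let $p+q=n-s\ge1$. Let $\Omega$ and $\Psi$ be smooth closed real forms of bidegrees $(s,s)$ and $(s+1,s+1)$. Suppose that, at every point, $\Psi\colon\Lambda^{p,q}\to\Lambda^{n-q+1,n-p+1}$ is surjective and $q_\Omega$ is positive definite on its kernel. Then $Q_\Omega$ is positive definite on the kernel of $[\Psi]$ in $H^{p,q}(X)$.*

*Proof of Theorem A.* (i) If $p+q=0$, then $\Omega$ is a positive volume form by Proposition 5.2, and there is nothing more to prove. Otherwise, Proposition 5.2 and the quoted theorem with $\Psi=\Omega\eta_0$ give the positivity statement.

If $[\Omega]u=0$, then $u\in\ker[\Omega\eta_0]$ and $Q_\Omega(u,u)=0$, so $u=0$. The source and target have the same dimension, so $[\Omega]$ is an isomorphism.

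(ii) Proposition 5.1 and the quoted theorem with $\Psi=\Phi_{m+1}$ give positivity on $P^{p,q}$. If $\min(p,q)=0$, then $P^{p,q}=H^{p,q}(X)$ and we are done.

Let $p,q\ge1$. By (i), the form $Q_{\Phi_m}$ is nondegenerate and $L$ is defined. Also by (i), $[\Phi_{m+1}\omega]$ is injective on $H^{p-1,q-1}(X)$, so $L$ is injective.

The pairing $Q_{\Phi_m}(u,Lv)$ is a nonzero constant times $\int_Xu\,\bar v\,\Phi_{m+1}$. By Poincaré duality, $(\operatorname{im}L)^\perp=P^{p,q}$. Since $Q_{\Phi_m}$ is definite on $P^{p,q}$, the orthogonal decomposition follows. ∎

*Proof of Corollary B.* Take $f(t)=\operatorname{Re}(t+i)^n-\cot\theta\,\operatorname{Im}(t+i)^n$. It is monic, with the $n$ simple real roots $\cot\frac{\theta+j\pi}n$, $0\le j<n$. So $f'$ is real-rooted and $f(c)<0$. For a solution of the LYZ equation,
$$G_{|H|}(\lambda_H)=\frac{\sin\big(\theta-\sum_{i\in H}\phi_i\big)}{\sin\theta\,\prod_{i\in H}\sin\phi_i}.$$
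This is positive for every proper subset $H$ and zero for the full set. Hence $\alpha$ is a subsolution and $\Phi_n=0>f(c)\omega^n$.

For $m\le n-1$, the class $c_m(\mathcal R)$ is a positive multiple of $[\Phi_m]$, and $c_n(\mathcal R)=0=[\Phi_n]$. Theorem A(i) with $j=0$ gives statement 1. Theorem A(ii) gives statement 2. Iterating its decomposition, with $L$ injective, gives statement 3. ∎

## 6. None of the hypotheses can be dropped

**The subsolution condition.** Take constant forms on a complex torus. By (9), positivity of $Q_{\Phi_m}$ on $H^{n-m,0}$ is equivalent to $G_m(\lambda_H)>0$ for all $|H|=m$. So in this case the conclusions of Theorem A(i), for all $m$, hold if and only if $\alpha$ is a subsolution.

**The extra condition in (ii).** On a torus take $f=t^d$ with $2\le d<n$, and let $\alpha$ have eigenvalues $(1,\dots,1,-\frac{n-d}d)$. Then $\alpha$ is a subsolution and $\Phi_n=0=f(c)\omega^n$. The nonzero class $[\alpha]$ lies in $P^{1,1}$, and $Q_{\Phi_{n-2}}(\alpha,\alpha)=0$.

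**Real critical points.** The analytic theory of these equations covers a larger class of polynomials, the right-Noetherian or Gårding polynomials [Lin, FM]. These are the polynomials whose successive derivatives have nonincreasing largest real roots. Theorem A fails in that class, even for solutions.

Let $n=13$ and $f=t^{13}-\binom{13}4t^9$. This is the inverse $\sigma_4$ equation $e_4(1/\lambda)=1$, and
$$\Phi_m=\alpha^m-\binom m4\alpha^{m-4}\omega^4 .$$
Let $X=\mathbb P^4\times\mathbb P^9$, with Fubini–Study forms $h$ and $y$ on the two factors. Put
$$\alpha=h+y,\qquad\omega=uh+vy,\qquad u,v>0,\qquad e_4(u^{[4]},v^{[9]})=1 .$$
These pairs form a connected curve of solutions. Each is a subsolution, since
$$G_{|H|}(\lambda_H)=\big(1-e_4(1/\lambda_H)\big)\prod_{i\in H}\lambda_i .$$

Write $\Phi_9=\sum g_ih^iy^{9-i}$. In monomial bases, the determinant of $[\Phi_9]\colon H^{2,2}\to H^{11,11}$ is $\det(g_{2+j-i})_{0\le i,j\le2}$. At $u=v$, the form $\Phi_9$ is a positive multiple of $(h+y)^9$, and this determinant is positive. As $(u,v)\to(1,0)$, it tends to
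$$\det\begin{pmatrix}36&84&0\\9&36&84\\1&9&36\end{pmatrix}=-720 .$$
So the determinant vanishes at some solution on the curve, and hard Lefschetz fails there in bidegree $(2,2)$.

## References

[Ca] E. Cattani, *Mixed Lefschetz theorems and Hodge–Riemann bilinear relations*, Int. Math. Res. Not. (2008), rnn025.

[Ch] Z. Chen, *Nakano-positive determinants outside the Hodge–Riemann cone*, arXiv:2609.07964.

[DN1] T.-C. Dinh and V.-A. Nguyên, *The mixed Hodge–Riemann bilinear relations for compact Kähler manifolds*, Geom. Funct. Anal. 16 (2006), 838–849.

[DN2] T.-C. Dinh and V.-A. Nguyên, *On the Lefschetz and Hodge–Riemann theorems*, Illinois J. Math. 57 (2013), 121–144.

[FM] H. Fang and B. Ma, *Gårding polynomials*, arXiv:2604.27755.

[HJ] E. Hillion and O. Johnson, *Discrete versions of the transport equation and the Shepp–Olkin conjecture*, Ann. Probab. 44 (2016).

[Li] E. Li, *Hodge–Riemann relations for $m$-positive and generalized $m$-positive forms*, arXiv:2611.03124.

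[Lin] C.-M. Lin, *On the convexity of general inverse $\sigma_k$ equations*, J. Funct. Anal. 285 (2023).

[LSY] B. Liu, M. Sheng and S.-T. Yau, *Positivity of supercritical LYZ pairs*, arXiv:2610.31233.

[MMS] P. Macias Marques, C. McDaniel and A. Seceleanu, *Higher Lorentzian polynomials, higher Hessians, and the Hodge–Riemann relations for graded oriented Artinian Gorenstein algebras in codimension two*, Int. Math. Res. Not. (2025), arXiv:2208.05653; corrigendum, arXiv:2602.09976.

[RT] J. Ross and M. Toma, *Hodge–Riemann bilinear relations for Schur classes of ample vector bundles*, Ann. Sci. Éc. Norm. Supér. 56 (2023), arXiv:1905.13636.

[T] V. A. Timorin, *Mixed Hodge–Riemann bilinear relations in a linear context*, Funktsional. Anal. i Prilozhen. 32 (1998), no. 4, 63–68.

[X] J. Xiao, *Hodge-index type inequalities, hyperbolic polynomials and complex Hessian equations*, arXiv:1810.04662.
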